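\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wra}{\rightharpoonup}
\newcommand{\one}{\mathbf{1}}
\newcommand{\exc}[1]{E_N^{(#1)}}
\newcommand{\spn}[1]{\cV_N^{(#1)}}
\newcommand{\spf}[1]{\cV_{N,\partial}^{(#1)}}
\newcommand{\step}[1]{\par\smallskip\textit{#1}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}

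\title[Sharp weak-strong continuity]{Sharp weak-strong continuity of the\\ potential-to-eigenstate map\\ in quantum mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study many-body eigenstates along weakly convergent sequences of external potentials. We first give a necessary and sufficient condition for local weak-strong continuity. It allows interactions of any sign and the critical space $L^{d/2}$, where the threshold is the Sobolev constant, and it implies the convergence of all excited states. Then we compute the limit of every energy level for bounded sequences of potentials on $\R^d$ whose energy stays bounded from below. The system splits into bubbles, which at the critical exponent can carry finitely many point interactions ($d=3$) or trapped particles ($d\ge4$).
\end{abstract}
\maketitle

In Density Functional Theory one tries to recover an external potential from the density of an eigenstate, and the compactness of the direct map is what makes this problem ill-posed. Garrigue \cite{Gar} proved that the potential-to-ground state map is locally weak-strong continuous in $L^p+L^\infty$, and compact on bounded domains. These are parts $(iii)$ and $(iv)$ of his main theorem. They concern ground states only and require $p>d/2$, which in dimension three excludes Lieb's space $L^{3/2}+L^\infty$ \cite{Lieb}. Part $(iii)$ also requires a non-negative interaction, decaying potentials, and strong convergence outside a bounded set. Without this last condition, Garrigue predicted that the system splits into bubbles, but did not prove it.

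We find the exact condition under which the conclusion of part $(iii)$ holds. It involves a single number $\mu$, the uniform form bound of the sequence, and reads $\mu<1$. This is automatic when $p>d/2$. No sign or decay assumption on the potentials is needed, and excited states converge as well. Next we prove the predicted splitting for all energy levels. We also treat the threshold $\mu=1$, where the prediction has to be corrected. In dimension three this relies on a new inequality: a lower bound on $-\Delta+v$, together with a bound on $\|v\|_{L^{3/2}}$ of any size, controls the $H^s$ norms with $s<1/2$. In the remaining case $\mu>1$, the energy is unbounded from below.

\section{Main results: continuity of the map}
\subsection{Definitions}

Let $\Omega\subset\R^d$ be any non-empty open set, and let
\begin{equation}\label{expo}
1\le p<\infty,\qquad p\ge d/2,\qquad (d,p)\neq(2,1).
\end{equation}
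External potentials belong to $\cV:=(L^p+L^\infty)(\Omega,\R)$ and are extended by zero. When $d=p=1$, their $L^1$ part may be a finite measure. We write $v_n\wra v$ when $v_n$ is bounded in $\cV$ and converges to $v$ in the sense of distributions. Every bounded sequence has such a subsequence. The interaction $w\in(L^p+L^\infty)(\R^d,\R)$ is even, and $L^p+L^\infty_\ep$ denotes the closure of $L^p$ in $L^p+L^\infty$.

With the notation of \cite{Gar}, the operator
\[
H_N(v):=\sum_{i=1}^N\big(-\Delta_i+v(x_i)\big)+\sum_{i<j}w(x_i-x_j)
\]
acts on $\wedge^NL^2(\Omega)$ with Dirichlet boundary conditions. Its quadratic form is $\cE_v$, its min-max values are $\exc{0}(v)\le\exc{1}(v)\le\cdots$, and $\Sigma_N(v)\le+\infty$ is the bottom of its essential spectrum. We set
\[
\spf{k}:=\big\{v\in\cV : \exc{k}(v)<\Sigma_N(v)\big\}.
\]
A $k$-th eigenstate is a normalized element of $\Ker(H_N(v)-\exc{k}(v))$. The subset of $\spf{k}$ on which it is unique up to a phase is $\spn{k}$, and there we call it $\Psi^{(k)}(v)$. Norms without a subscript are Hilbert space or operator norms.

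We define the \emph{uniform form bound} of a bounded set $\cB\subset\cV$ by
\[
\mu(\cB):=\inf\big\{a\ge0 : \exists b\in\R,\ \forall v\in\cB,\ -v\le a(-\Delta)+b\big\}.
\]
For a sequence $(v_n)$ we simply write $\mu$. By Lemma \ref{basic}, $\mu(\cB)=0$ if $p>d/2$, whereas for $p=d/2$
\begin{equation}\label{mubound}
\mu(\cB)\le S_d^{-1}\inf_{r>0}\ \sup_{v\in\cB,\,x\in\R^d}\|v_-\|_{L^{d/2}(B(x,r))}.
\end{equation}
Here $S_d$ is the best constant in $S_d\|\phi\|^2_{L^{2d/(d-2)}}\le\|\nabla\phi\|^2$.

\subsection{Local weak-strong continuity}

We say that $v_n\wra v$ \emph{tightly} if in addition
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\|(v_n-v)\one_{|x|\ge R}\|_{\cV}=0.
\]
This holds under the assumptions of \cite{Gar}, and always when $\Omega$ is bounded.

\begin{theorem}[Sharp local weak-strong continuity]\label{local}
Take $p$ as in \eqref{expo} and any even $w\in L^p+L^\infty$. In $(i)$ and $(ii)$, assume that $v_n\wra v$ tightly, and let $P_k$ be the orthogonal projection onto $\Ker(H_N(v)-\exc{k}(v))$.

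\smallskip
\textup{($i$ -- Continuity).} If $\mu<1$, then for $c$ large enough
\begin{equation}\label{nrc}
\big\|(H_N(v_n)+c)^{-1}-(H_N(v)+c)^{-1}\big\|_{L^2\to H^1}\to0.
\end{equation}
Moreover $\Sigma_N(v_n)\to\Sigma_N(v)$ and $\exc{k}(v_n)\to\exc{k}(v)$ for every $k$. If $v\in\spf{k}$, then $v_n\in\spf{k}$ for large $n$, and any $k$-th eigenstates $\Psi_n$ of $H_N(v_n)$ satisfy $(1-P_k)\Psi_n\to0$ in $H^1$. If $v\in\spn{k}$, then $v_n\in\spn{k}$ for large $n$ and $\Psi^{(k)}(v_n)\to\Psi^{(k)}(v)$ in $H^1$, up to phases.

\smallskip
\textup{($ii$ -- Exact criterion).} Let $v\in\spf{0}$. The following are equivalent:
\begin{itemize}
\item $\mu<1$;
\item $\exc{0}(v_n)\to\exc{0}(v)$, and $(1-P_0)\Psi_n\to0$ in $H^1$ whenever $\|\Psi_n\|=1$ and $\cE_{v_n}(\Psi_n)-\exc{0}(v_n)\to0$.
\end{itemize}

\smallskip
\textup{($iii$ -- Compactness and collapse).} Let $\cB\subset\cV$ be bounded. If $\mu(\cB)>1$, then $\inf_{\cB}\exc{0}=-\infty$. If $\mu(\cB)<1$ and $\Omega$ is bounded, then for each $k$ the $k$-th eigenstates of the potentials of $\cB$ form a relatively compact subset of $H^1$.
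\end{theorem}

The second statement in $(ii)$ is the convergence obtained in \cite{Gar} for $p>d/2$ and $w\ge0$. At $p=d/2$, \eqref{mubound} shows that $(i)$ applies as soon as
\begin{equation}\label{sob}
\limsup_{n\to\infty}\|(v_n-v)_-\|_{L^{d/2}}<S_d,
\end{equation}
with no smallness of $v$ or of $(v_n-v)_+$. Equality cannot be allowed in \eqref{sob}, see Appendix \ref{examples}. Similarly, for $d\ge3$ and $\Omega$ bounded, the ground states of the potentials with $\|v\|_{L^{d/2}}\le M$ form a relatively compact subset of $H^1$ if $M<S_d$, and an unbounded one if $M>S_d$.

For one particle in subcritical situations, results of this type are known, see \cite{BO,FGL}. For several particles $\sum_i(v_n-v)(x_i)$ is in general not a relatively compact perturbation. This is handled in \cite{Gar} by the HVZ theorem, which only involves ground energies. We do not use it.

\subsection{Coercivity in dimension three}

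When $\mu=1$, the energy no longer controls the $H^1$ norm uniformly. In dimension three, a part of this control survives.

\begin{theorem}[Uniform coercivity]\label{coer}
Let $M>0$, $0<s<1/2$ and $3/2<q<\infty$. There is $C=C(M,s,q)$ with the following property. If $\|v\|_{(L^{3/2}+L^\infty)(\R^3)}\le M$ and $-\Delta+v\ge-M$ on $\R^3$, then $h:=-\Delta+v+M+1$ satisfies
\begin{align}
(1-\Delta)^s&\le Ch&&\text{on }L^2(\R^3),\label{coer1}\\
|w(x-y)|&\le C\|w\|_{L^q+L^\infty}(h_x+h_y)&&\text{on }L^2(\R^6),\label{coer2}
\end{align}
for every $w\in(L^q+L^\infty)(\R^3)$.
\end{theorem}

These inequalities fail at $s=1/2$ and at $q=3/2$. The analogue of \eqref{coer1} in dimension $d\ge4$ fails for all $s>0$ (Appendix \ref{examples}). Inequalities like \eqref{coer1} are known for the critical Hardy potential \cite{Frank}. Here the constant is uniform over a class of potentials which can concentrate at several points and scales.

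\subsection{Global weak-strong continuity}

We now take $\Omega=\R^d$ and drop the tightness. We first describe the limiting objects.

A \emph{bubble} consists of a potential $v\in\cV$, a finite set $Z\subset\R^d$, points $a_1,\dots,a_m\in Z$ (with $m\ge0$ and repetitions allowed), and a self-adjoint operator $h$ on $\fh:=L^2(\R^d)\oplus\C^m$, bounded from below, such that
\begin{equation}\label{ext}
h(\phi\oplus0)=(-\Delta+v)\phi\oplus0\quad\text{if $\phi\in D(-\Delta+v)$ vanishes near $Z$.}
\end{equation}
If $Z=\emptyset$, then $h=-\Delta+v$. If $m=0$, then $h$ is $-\Delta+v$ with point interactions on $Z$, in the usual sense of self-adjoint extensions \cite{AGHH}. In general we regard $\fh$ as the $L^2$ space of $\R^d$ with $m$ extra sites, which we call \emph{traps}, the $\ell$-th one being located at $a_\ell$. This gives a meaning to the form sum $H_K[h]:=\sum_{i=1}^Kh_i+\sum_{i<j}w(x_i-x_j)$ on $\wedge^K\fh$, with $H_0[h]:=0$. That this sum is well defined will be part of the proof.

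For a countable family of bubbles indexed by $j\in I$, the split system is
\[
H_\infty:=\bigoplus_{\sum N_j=N}\ \sum_jH_{N_j}[h^j]\quad\text{on}\quad\fH:=\wedge^N\Big(\bigoplus_j\fh^j\Big)\simeq\bigoplus_{\sum N_j=N}\ \bigotimes_j\wedge^{N_j}\fh^j.
\]
We call $E^{(k)}_\infty$ its min-max values, and $\fH_0$ the space of vectors which lie in finitely many sectors $(N_j)_j$.

Let $x_n^j\in\R^d$ satisfy $|x_n^i-x_n^j|\to\infty$ for $i\ne j$. For each $j$ and $n$, let $(\varphi_n^{j,\ell})_{1\le\ell\le m^j}$ be orthonormal functions, with $|\varphi_n^{j,\ell}|^2$ converging weakly to the Dirac mass at $a^j_\ell$. We place the bubbles in $\R^d$ through the linear maps
\[
J_n(\phi\oplus z):=\Big(\phi+\sum_\ell z_\ell\varphi_n^{j,\ell}\Big)(\cdot-x_n^j)\ \text{ on }\fh^j,\qquad T_n:=J_n^{\otimes N}\ \text{ on }\fH_0.
\]
Without traps, $T_n\Phi$ is a finite sum of translates of fixed functions.

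\begin{theorem}[Splitting into bubbles]\label{global}
Let $\Omega=\R^d$ and $p$ be as in \eqref{expo}. Assume that $\|v_n\|_{\cV}\le M$, that $\inf_n\exc{0}(v_n)>-\infty$, and that one of the following holds:
\begin{itemize}
\item[(a)] $\mu<1$, for instance $p>d/2$, and $w\in L^p+L^\infty_\ep$;
\item[(b)] $d=3$, $p=3/2$, and $w\in L^q+L^\infty_\ep$ for some $3/2<q<\infty$;
\item[(c)] $d\ge4$, $p=d/2$, and $w$ is continuous and tends to $0$ at infinity.
\end{itemize}
Then along a subsequence there are bubbles, centers $x_n^j$ and functions $\varphi_n^{j,\ell}$ as above, such that $v_n(\cdot+x_n^j)\wra v^j$ and the following holds.

\smallskip
\textup{($i$ -- Energies).} For every $k$, $\exc{k}(v_n)\to E^{(k)}_\infty$. In particular
\begin{equation}\label{split}
\exc{0}(v_n)\longrightarrow\inf_{\sum N_j=N}\ \sum_j\inf\sigma\big(H_{N_j}[h^j]\big).
\end{equation}

\textup{($ii$ -- States).} If $E_\infty^{(k)}<\inf\sigma_{\rm ess}(H_\infty)$, then $v_n\in\spf{k}$ for large $n$. Any $k$-th eigenstates $\Psi_n$ of $H_N(v_n)$ satisfy $\Psi_n-T_n\Phi\to0$ up to a subsequence, where $\Phi\in\fH_0$ is a $k$-th eigenstate of $H_\infty$. The convergence holds in $H^1$ in case \textup{(a)}, in $H^s$ for all $s<1/2$ in case \textup{(b)}, and in $L^2$ in case \textup{(c)}.

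\smallskip
\textup{($iii$ -- Bubbles).} In case \textup{(a)}, $Z^j=\emptyset$ and $h^j=-\Delta+v^j$ for all $j$. In the other cases $\sum_j\#Z^j\le(M/S_d)^{d/2}$. If $d=3$ there are no traps. If $d\ge5$ there are no point interactions, that is, $h^j=(-\Delta+v^j)\oplus A^j$ for some Hermitian matrix $A^j$.
\end{theorem}

In case (a), \eqref{split} is the splitting formula predicted in \cite[Section 1.3]{Gar}, written for countably many bubbles since we assume no decay of $v_n$. At $p=d/2$ the formula becomes false if $h^j$ is replaced by $-\Delta+v^j$. Indeed, Appendix \ref{examples} gives a bounded sequence in $L^{3/2}(\R^3)$ all of whose translates converge weakly to $0$, and for which $E_1^{(0)}(v_n)\to-1$.

Case (b) contains the Coulomb interaction. For Coulomb systems, the theorem thus covers every bounded sequence in Lieb's space whose energy does not diverge. For $d\ge4$ and $\mu=1$ we do not treat singular interactions, because two trapped particles see pointwise values of $w$.

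The closest earlier results are the following. Morgan and Simon \cite{MS} studied many-body spectra for fixed nuclei moving apart. Frank, Gontier and Lewin \cite{FGL} obtained one-body bubble decompositions for optimizing sequences of finite-rank Lieb-Thirring and CLR inequalities. It is classical that suitably tuned shrinking potentials converge to point interactions \cite{AGHH,BHS}. Case (b) is a converse, since it shows that concentration at bounded energy produces nothing else.

\section{Main results: ill-posedness of the inverse problem}

Let $\rho_\Psi$ be the one-body density of $\Psi$. The map $\Psi\mapsto\rho_\Psi$ is continuous from $H^1$ to $W^{1,1}$ by the Cauchy-Schwarz inequality. The negative results of \cite[Section 2]{Gar} concern non-degenerate ground states, bounded domains and $p>d/2$. They extend as follows.

\begin{corollary}[Ill-posedness on any domain]\label{inverse}
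Take any $\Omega$, $p$ as in \eqref{expo} and any even $w\in L^p+L^\infty$.

$(i)$ For every $v\in\spn{k}$, there are $v_n\in\spn{k}$ whose $k$-th densities converge to that of $v$ in $W^{1,1}$, while $\inf_{c\in\R}\|v_n-v-c\|_{\cV}\to\infty$.

$(ii)$ The densities of all $k$-th eigenstates of all $v\in\spf{k}$, $k\ge0$, lie in a countable union of compact subsets of $W^{1,1}$.
\end{corollary}

\section{Proofs of Theorem \ref{local} and Corollary \ref{inverse}}

Let $L:=1-\Delta$ on $L^2(\Omega)$ and $K:=1-\sum_i\Delta_i$ on $L^2(\Omega^N)$, with Dirichlet conditions. On $\R^d$, the first half of the next lemma appears in \cite{Gar}, where it gives the compactness of the differential. The second half is a statement in norm, so it survives tensor products.

\begin{lemma}\label{weak}
If $u_n\wra0$, then $u_n\phi\to0$ in $H^{-1}(\Omega)$ for every $\phi\in H_0^1(\Omega)$. If the convergence is tight, then $\|L^{-1/2}u_nL^{-1}\|\to0$.
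\end{lemma}

\begin{proof}
The operators $u_n:H_0^1\to H^{-1}$ are uniformly bounded, so for the first claim we can take $\phi\in C_c^\infty(\Omega)$. Then $u_n\phi$ has a fixed compact support, is bounded in $L^p$ (or as a measure), and tends to $0$ in the sense of distributions. The claim follows by duality, because $H^1$ is compactly embedded in $L^{p'}_{\rm loc}$, and in $C^0_{\rm loc}$ if $d=1$.

Let $\chi\in C_c^\infty(\R^d)$ be equal to $1$ on $B_R$, with $|\chi|,|\nabla\chi|\le1$. If $\|L\phi\|\le1$, then $\|u_n(1-\chi)\phi\|_{H^{-1}}\le C\|u_n\one_{|x|\ge R}\|_{\cV}$. The set $\{\chi\phi:\|L\phi\|\le1\}$ is bounded in $D(L)$, and relatively compact in $L^2$ by Rellich's theorem. Since $\|\psi\|_{H^1}^2\le\|\psi\|\|L\psi\|$, it is relatively compact in $H^1_0$. Hence $u_n\to0$ uniformly on this set. We let $n\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]\mbox{}
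\step{Step 1: resolvents.} Let $U_n:=\sum_i(v_n-v)(x_i)$. The operators $L_i$ commute with $K$ and $L_i\le K$. So $K^{-1/2}U_nK^{-1/2}$ is uniformly bounded, and $\|K^{-1/2}U_nK^{-1}\|\to0$ by Lemma \ref{weak}.

Let $R:=(H_N(v)+c)^{-1}$ with $c$ large, and let $\ep>0$. By Lemma \ref{basic} $(i)$ we can write $H_N(v)+c=K+A+A'$, with $A$ bounded on $L^2$ and $\|K^{-1/2}A'K^{-1/2}\|\le\ep$. Then $R=K^{-1}(1-AR)-K^{-1}A'R$, so
\[
\|K^{-\frac12}U_nR\|\le\|K^{-\frac12}U_nK^{-1}\|\,\|1-AR\|+\ep\,\|K^{-\frac12}U_nK^{-\frac12}\|\,\|K^{\frac12}R\|.
\]
Whatever the value of $\mu$, we deduce that
\begin{equation}\label{UR}
\|U_nR\|_{L^2\to H^{-1}}\to0.
\end{equation}
If $\mu<1$, then $R_n:=(H_N(v_n)+c)^{-1}$ is uniformly bounded from $H^{-1}$ to $H_0^1$ by \eqref{coercive}. Now \eqref{nrc} follows from $R_n-R=-R_nU_nR$.

\step{Step 2: energies and states.} Let $\mu<1$. The max-min values of a bounded self-adjoint operator, and the top of its essential spectrum, are $1$-Lipschitz for the operator norm. Applied to $R_n$, this gives the convergence of $\exc{k}$ and $\Sigma_N$. It follows that $v_n\in\spf{k}$, or $v_n\in\spn{k}$, for large $n$ if the same holds for $v$.

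Put $E_n:=\exc{k}(v_n)$ and $E:=\exc{k}(v)$. The vector $\Psi_n-(E_n+c)R_n\Psi_n$ vanishes if $\Psi_n$ is a $k$-th eigenstate. If $k=0$ and $\Psi_n$ is as in $(ii)$, it tends to $0$ in $H^1$. Indeed its squared norm for the form of $H_N(v_n)+c$ is
\[
\Big\langle\Psi_n,\frac{(H_N(v_n)-E_n)^2}{H_N(v_n)+c}\Psi_n\Big\rangle\le\cE_{v_n}(\Psi_n)-E_n.
\]
In both cases \eqref{nrc} gives $\Psi_n-(E+c)R\Psi_n\to0$ in $H^1$. Since $E$ is isolated, $(1-P_k)\Psi_n\to0$ in $L^2$. Finally $R$ and $P_k$ are bounded from $L^2$ to $H^1$, so in $H^1$
\[
(1-P_k)\Psi_n=(E+c)R(1-P_k)\Psi_n+o(1)\to0.
\]
This proves $(i)$ and one implication of $(ii)$. The compactness in $(iii)$ follows by applying $(i)$ to weakly convergent subsequences, since $\Sigma_N=+\infty$ when $\Omega$ is bounded.

\step{Step 3: necessity.} Let $\cB$ be bounded with $\mu:=\mu(\cB)\ge1$. For each $j\ge2$ there are $V_j\in\cB$ and $\phi_j\in H_0^1$ such that $\|\nabla\phi_j\|=1$ and
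\[
-\int V_j|\phi_j|^2>\mu-\frac1j+j\|\phi_j\|^2.
\]
The left side is at most $C(1+\|\phi_j\|^2)$, hence $\|\phi_j\|\to0$. Fix orthonormal $f_1,\dots,f_{N-1}\in C_c^\infty(\Omega)$. Making $\phi_j$ orthogonal to them changes it by $o(1)$ in $H^1$. By Lemma \ref{basic} $(iii)$, $\Xi_j:=\phi_j\wedge f_1\wedge\dots\wedge f_{N-1}$ satisfies
\[
\|\Xi_j\|\to0,\qquad\|\nabla\Xi_j\|\to1,\qquad\limsup_j\cE_{V_j}(\Xi_j)\le1-\mu.
\]
If $\mu>1$ we obtain $\exc{0}(V_j)\to-\infty$, which completes $(iii)$.

In the setting of $(ii)$, we have $V_j=v_{n_j}$, and $n_j\to\infty$ because each $v_n$ is infinitesimally form bounded. Let $\Psi$ be a ground state of $H_N(v)$. By \eqref{UR}, $H_N(v_n)\Psi\to\exc{0}(v)\Psi$ in $H^{-1}$, so $\limsup_j\cE_{V_j}(\Psi+\Xi_j)\le\exc{0}(v)$. If the energies converge, the normalized vectors $\Psi+\Xi_j$ are therefore approximate minimizers. But $(1-P_0)(\Psi+\Xi_j)=\Xi_j+o(1)$ does not tend to $0$ in $H^1$. The second statement of $(ii)$ thus fails when $\mu\ge1$.
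\end{proof}

\begin{proof}[Proof of Corollary \ref{inverse}]
$(i)$ Take a ball $B\subset\Omega$ and a unit vector $e$. For each $t$, Theorem \ref{local} $(i)$ applies to $v+t\sin(ne\cdot x)\one_B$. We let $t=t_n\to\infty$ slowly enough.

$(ii)$ Let $\Psi$ be an eigenstate with eigenvalue $E<\Sigma_N(v)$. Then $H_N(v)-E\ge2\delta-C\Pi$ for some $\delta>0$ and some finite-rank projection $\Pi$. Hence $H_N(v)-E\ge\delta$ on functions supported in $\{|X|\ge r\}$, for $r$ large. Identity \eqref{ims} with $\eta=\min((|X|-r)_+,t)$ gives $\delta\|\eta\Psi\|^2\le1$, so $|X|\Psi\in L^2$.

Thus $\Psi$ belongs, for some integer $j$, to the set $F_j$ of eigenstates with eigenvalue at most $j$ and $\||X|\Psi\|\le j$, associated with some $v$ such that $\|v\|_{\cV}\le j$ and $-v\le-\Delta/2+j$. We show that $F_j$ is relatively compact in $H^1$. Take $\Psi_n\in F_j$, with potentials $v_n$ and eigenvalues $E_n$. By \eqref{coercive} we can assume that $v_n\wra v$, and that $\Psi_n\to\Psi$ strongly in $L^2$ and weakly in $H^1$. The first half of Lemma \ref{weak}, tensored with the identity, gives $H_N(v_n)\Psi\to H_N(v)\Psi$ in $H^{-1}$. Hence
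\[
\cE_{v_n}(\Psi_n-\Psi)=\langle\Psi_n-\Psi,E_n\Psi_n-H_N(v_n)\Psi\rangle\to0,
\]
and $\Psi_n\to\Psi$ in $H^1$ by \eqref{coercive}.
\end{proof}

\section{Proof of Theorem \ref{coer}}
\subsection{Positive solutions}

The next lemma says that a positive solution is, on average, hardly more singular than $1/|x|$, however large the potential is. Steps 1, 3 and 5 of its proof follow Moser's classical method \cite{GT}. For its use with form bounded potentials see \cite{JMV}, and for related estimates in conformal geometry see \cite{ACT,DLX}. The exponent $3$ comes from Steps 2 and 4.

\begin{lemma}\label{harnack}
Let $V\in L^\infty(\R^3)$ with $\sup_x\|V\|_{L^{3/2}(B(x,1))}\le M$, and let $g\in C^1\cap H^2_{\rm loc}$ be a positive solution of $\Delta g=Vg$ on $\R^3$. Let $2\le\gamma<3$ and $1\le t<3/2$. For every cube $Q$ of side $r\le1$, with $g_Q:=(\fint_Qg^2)^{1/2}$,
\[
\Big(\fint_Qg^\gamma\Big)^{\frac1\gamma}+r\Big(\fint_Q|\nabla g|^t\Big)^{\frac1t}\le Cg_Q,\qquad\Big(\fint_Qg^{-2}\Big)^{\frac12}\le\frac C{g_Q},
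\]
where $C$ only depends on $M$, $\gamma$ and $t$.
\end{lemma}

\begin{proof}
The assumption is preserved by $V\mapsto r^2V(x_0+r\,\cdot)$ for $r\le1$, so we take $Q=[-\frac12,\frac12]^3$. We put $Q':=[-1,1]^3$ and $f:=\log g$, and denote by $f_B$ the mean of $f$ on a ball $B$. We normalize $g$ by $f_{B(0,4)}=0$. It suffices to bound $g^{\pm1}$ in $L^\gamma(Q')$ and $\nabla g$ in $L^t(Q)$, because then $g_Q^{\pm1}\le C$.

\step{Step 1: the logarithm.} We have $\Delta f+|\nabla f|^2=V$. Testing against $\eta^2$ gives $\int\eta^2|\nabla f|^2\le2\int V\eta^2+4\int|\nabla\eta|^2$. With H\"older's inequality we obtain
\begin{equation}\label{morrey}
\int_{B(x,r)}\big(|V|+|\nabla f|^2\big)\le Cr\qquad\text{for }x\in\R^3,\ r\le4.
\end{equation}
By the Poincar\'e inequality, $|f_{B(x,2)}|\le C$ for $x\in Q'$. By the John-Nirenberg inequality \cite[Theorem 7.21]{GT}, there is $\alpha_0=\alpha_0(M)>0$ such that $\fint_Be^{\alpha_0|f-f_B|}\le C$ for all balls of radius at most $2$.

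\step{Step 2: growth of the means.} Fix $x\in Q'$. Let $m(r)$ and $\overline V(r)$ be the means of $f$ and $V$ on the sphere $\partial B(x,r)$, and let $y(r):=rm'(r)$. The divergence theorem gives
\[
4\pi r\,y(r)=\int_{B(x,r)}\big(V-|\nabla f|^2\big).
\]
By \eqref{morrey}, $|y|\le C$ on $(0,2]$, and consequently $|f_{B(x,r)}-m(r)|\le C$. We differentiate this identity, and use that the spherical mean of $|\nabla f|^2$ is at least $(m')^2$. We get the Riccati inequality
\[
ry'+y+y^2\le r^2\overline V\qquad\text{a.e.}
\]
Let $r<2$, $T:=\log(2/r)$ and $Y:=m(r)-m(2)$. We integrate over $[r,2]$ against $d\varrho/\varrho$. Since $\int_0^2|\varrho^2\overline V|^{3/2}d\varrho/\varrho\le\int_{B(x,2)}|V|^{3/2}\le C$, the H\"older and Cauchy-Schwarz inequalities yield
\[
-Y+\frac{Y^2}{T}\le A:=C(1+T^{1/3}).
\]
So $Y(Y-T)\le AT$, which forces $-A\le Y\le T+A$. Therefore
\begin{equation}\label{growth}
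|f_{B(x,2^{1-j})}|\le j\log2+C(1+j^{1/3})\qquad\text{for }x\in Q',\ j\ge0.
\end{equation}

\step{Step 3: balls where $V$ is small.} Assume that $\|V\|_{L^{3/2}(B(x,2r))}\le S_3/2$, with $r\le1$. Both $u=g$ and $u=1/g$ satisfy $-\Delta u\le|V|u$. For $\eta\in C_c^\infty(B(x,2r))$, testing against $\eta^2u$ gives
\[
\|\nabla(\eta u)\|^2\le\int|V|\eta^2u^2+\|u\nabla\eta\|^2,\qquad\text{hence}\qquad\|\eta u\|_{L^6}\le C\|u\nabla\eta\|.
\]
Take $\eta=\zeta^k$, where $\zeta$ is a cut-off equal to $1$ on $B(x,r)$ and the integer $k\ge2$ is such that $\alpha:=6/(2k+1)\le\alpha_0$. By H\"older's inequality,
\[
\|\zeta^ku\|_{L^6}\le\frac Cr\|\zeta^{k-1}u\|\le\frac Cr\|\zeta^ku\|_{L^6}^{1-1/k}\|u\|_{L^\alpha(B(x,2r))}^{1/k}.
\]
With Step 1, we conclude that
\begin{equation}\label{good}
\Big(\fint_{B(x,r)}u^6\Big)^{\frac16}\le C\Big(\fint_{B(x,2r)}u^\alpha\Big)^{\frac1\alpha}\le Ce^{|f_{B(x,2r)}|}.
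\end{equation}

\step{Step 4: counting the other balls.} Call a dyadic cube of side $2^{-j}$ and center $x\in Q'$ \emph{bad} if $\|V\|_{L^{3/2}(B(x,2^{1-j}))}>S_3/2$. For each $j$ these balls have bounded overlap, so at most $C$ cubes of side $2^{-j}$ are bad. For large $j$ none is bad, since $V$ is bounded. We start from the eight unit cubes of $Q'$ and subdivide every bad cube that appears. This tiles $Q'$ by cubes which are not bad, with at most $C$ cubes of each size. By \eqref{growth} and \eqref{good}, for every $\gamma<3$,
\[
\int_{Q'}(g^\gamma+g^{-\gamma})\le C\sum_{j\ge0}2^{-3j}\,2^{\gamma j}\,e^{Cj^{1/3}}\le C.
\]

\step{Step 5: the gradient.} Let $2/3<\beta<1$. We test $\Delta g=Vg$ against $\eta^2g^{\beta-1}$, where $\eta=1$ on $Q$ and $\eta$ is supported in $Q'$. This gives
\[
(1-\beta)\int\eta^2g^{\beta-2}|\nabla g|^2=2\int\eta g^{\beta-1}\nabla\eta\cdot\nabla g+\int\eta^2Vg^\beta.
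\]
By Step 4, $g$ is bounded in $L^{3\beta}(Q')$, so $\int_Qg^{\beta-2}|\nabla g|^2\le C\int_{Q'}(1+|V|)g^\beta\le C$. Writing $\nabla g=g^{1-\beta/2}\cdot g^{\beta/2-1}\nabla g$, we see that $\nabla g$ is bounded in $L^{3\beta/(1+\beta)}(Q)$. This exponent tends to $3/2$ as $\beta\to1$.
\end{proof}

\subsection{From positive solutions to quadratic forms}

\begin{proof}[Proof of Theorem \ref{coer}]
Let $v_\tau:=v\one_{|v|\le\tau}$. We have $\|v-v_\tau\|_{L^{3/2}}\to0$ as $\tau\to\infty$, and the ground energy is continuous for this norm. So for large $\tau$ the bounded potential $V:=v_\tau+M+1$ satisfies $-\Delta+V\ge0$. It suffices to prove \eqref{coer1} and \eqref{coer2} with $-\Delta+V+1$ in place of $h$. Indeed we can then let $\tau\to\infty$ and use $h+1\le2h$.

By the Allegretto-Piepenbrink theorem \cite[Section C.8]{Simon}, $-\Delta+V\ge0$ implies that $\Delta g=Vg$ has a positive solution on $\R^3$. It belongs to $C^1\cap H^2_{\rm loc}$ by elliptic regularity, so Lemma \ref{harnack} applies.

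\step{$\bullet$ Dyadic decomposition.} Let $G:=g$ on $\R^3$, or $G:=g\otimes g$ on $\R^6$. We write $\Psi\in C_c^\infty$ as $\Psi=GF$ and put $\mathcal N^2:=\int G^2(|\nabla F|^2+|F|^2)$. By the ground state representation, $\int G^2|\nabla F|^2$ is the energy of $\Psi$ for $-\Delta+V$, respectively for the sum of two copies of this operator.

Let $F_j$ be obtained by averaging $F$ on the dyadic cubes of side $2^{-j}$. Set $D_0:=F_0$ and $D_j:=F_j-F_{j-1}$, so that $F=\sum_jD_j$ uniformly. On a dyadic cube $Q$ of side $2^{1-j}$, $j\ge1$, the Poincar\'e inequality gives
\[
|D_j|^2\le C4^{-j}\Big(\fint_Q|\nabla F|\Big)^2\le C4^{-j}\fint_QG^{-2}\fint_QG^2|\nabla F|^2.
\]
Similarly $|D_0|^2\le\fint_QG^{-2}\fint_QG^2|F|^2$ on unit cubes. Lemma \ref{harnack} gives $\fint_QG^2\fint_QG^{-2}\le C$, hence
\begin{equation}\label{mart}
\|GD_j\|\le C2^{-j}\mathcal N\qquad\text{for }j\ge0.
\end{equation}

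\step{$\bullet$ Proof of \eqref{coer1}.} Let $s<\sigma<1/2$. On a unit cube $Q$, $W^{1,t}(Q)$ is embedded in $H^\sigma(Q)$ for $t$ close to $3/2$. Since $\sigma<1/2$, the extension by zero is bounded from $H^\sigma(Q)$ to $H^\sigma(\R^3)$ \cite[Section 1.4.4]{Grisvard}. Write $\delta_z\phi:=\phi(\cdot+z)-\phi$. Lemma \ref{harnack} and scaling give
\[
\|\delta_z(g\one_Q)\|\le C(2^j|z|)^\sigma\|g\one_Q\|
\]
for cubes of side $2^{-j}$. If $|z|\le2^{-j}$, the supports of the functions $\delta_z(g\one_Q)$ have bounded overlap, so $\|\delta_z(gD_j)\|\le C(2^j|z|)^\sigma\|gD_j\|$. For $|z|>2^{-j}$ this last bound is trivial. Summing over $j$ with \eqref{mart}, we find $\|\delta_z\Psi\|\le C|z|^\sigma\mathcal N$. Together with $\|\Psi\|\le\mathcal N$, this gives $\|\Psi\|_{H^s}\le C\mathcal N$.

\step{$\bullet$ Proof of \eqref{coer2}.} We can assume that $w\in L^q$. Define $a$ by $2/a+1/q=2$. The condition $q>3/2$ means exactly $2a<3$. For cubes $Q,Q'\subset\R^3$ of side $2^{-j}$, Young's inequality and Lemma \ref{harnack} give
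\[
\iint_{Q\times Q'}|w(x-y)|G^2\le\|w\|_{L^q}\|g^2\|_{L^a(Q)}\|g^2\|_{L^a(Q')}\le C2^{\frac{3j}q}\|w\|_{L^q}\iint_{Q\times Q'}G^2.
\]
Since $D_j$ is constant on dyadic cubes $Q\times Q'$, \eqref{mart} yields
\[
\big\||w(x-y)|^{\frac12}\Psi\big\|\le C\|w\|_{L^q}^{\frac12}\,\mathcal N\sum_{j\ge0}2^{(\frac3{2q}-1)j},
\]
and the series converges.
\end{proof}

\section{Proof of Theorem \ref{global}}
\subsection{Localization of the energy levels}

We find the centers of the bubbles by following the states rather than the potentials. This is why no decay of $v_n$ is needed. The method is IMS localization, used in the spirit of Last and Simon \cite{LS}. We denote by $\exc{k}(v;A)$ the levels of the system confined to an open set $A$.

\begin{lemma}\label{loc}
For every $v\in\cV$, $k\ge0$ and $r>0$, there is a union $A$ of at most $N(k+1)$ balls of radius $5r$ such that $\exc{k}(v;A)\le\exc{k}(v)+C_{d,N}r^{-2}$.
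\end{lemma}

\begin{proof}
Put $E:=\exc{k}(v)$. On $\R^{dN}$ we use the pseudo-distance $D(X,Y):=\min_\pi|\pi X-Y|$, where $\pi$ permutes the particles, and we call $O(Y,r)$ its open balls. Take a real $\theta\in C_c^\infty(B_1)$ with $\|\theta\|=1$, and set
\[
\chi_Y(X):=\Big(\frac{r^{-dN}}{N!}\sum_\pi\theta\Big(\frac{\pi X-Y}r\Big)^2\Big)^{1/2}.
\]
This function is symmetric, Lipschitz and supported in $O(Y,r)$. Moreover $\int\chi_Y^2\,dY=1$ and $\int|\nabla\chi_Y|^2dY\le C_1r^{-2}$, where $C_1:=\|\nabla\theta\|^2$. By \eqref{ims},
\begin{equation}\label{cims}
\cE_v(\Psi)\ge\int\cE_v(\chi_Y\Psi)\,dY-C_1r^{-2}\|\Psi\|^2.
\end{equation}
Call $Y$ \emph{low} if some normalized antisymmetric function in $H_0^1(O(Y,r))$ has energy less than $E+(C_1+4)r^{-2}$. Low points exist by \eqref{cims}. If there are $k+1$ of them at mutual distances at least $2r$, we have $k+1$ trial states supported in disjoint sets. We are then done, with $A$ the union of the balls centered at the $N$ components of these points.

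Otherwise, a maximal such family $Y_1,\dots,Y_m$ has $m\le k$ elements, and we define $A$ from it in the same way. With $\delta:=\min_iD(\cdot,Y_i)$, all low points satisfy $\delta<2r$. Let $\vartheta:=\frac\pi2\min(1,(\delta/r-3)_+)$, $\chi:=\cos\vartheta$ and $\eta:=\sin\vartheta$. We have $\chi_Y\eta=0$ for low $Y$, so \eqref{cims} gives $\cE_v(\eta\Psi)\ge(E+4r^{-2})\|\eta\Psi\|^2$. Take a space of dimension $k+1$ on which $\cE_v(\Psi)\le(E+r^{-2}/2)\|\Psi\|^2$. Since $\pi^2/4+1/2<3$, \eqref{ims} shows that on this space
\[
\cE_v(\chi\Psi)+r^{-2}\|\eta\Psi\|^2\le(E+3r^{-2})\|\chi\Psi\|^2.
\]
In particular $\Psi\mapsto\chi\Psi$ is injective there. As $\chi$ is supported in $\{\delta\le4r\}\subset A^N$, we get $\exc{k}(v;A)\le E+3r^{-2}$.
\end{proof}

\subsection{Construction of one bubble}

In this subsection there is a single center $x_n=0$, so $J_n(\phi\oplus z)=\phi+\sum_\ell z_\ell\varphi_n^\ell$. The set $Z$ is defined through the atoms of a measure, as in Lions' method \cite{Lions}.

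\begin{proposition}\label{one}
Let $v_n$ be bounded in $\cV$ and such that $h_n:=-\Delta+v_n\ge1$, with quadratic form $\fq_n$. Along a subsequence, there are a bubble with $h\ge1$ and functions $\varphi^\ell_n$, such that $v_n\wra v$ and:

$(i)$ $\|h_n^{-1}J_n\xi-J_nh^{-1}\xi\|\to0$ for all $\xi\in\fh$;

$(ii)$ if $\phi_n$, defined for infinitely many $n$, is supported in a fixed ball and $\fq_n(\phi_n)$ is bounded, then $\|\phi_n-J_n\xi\|\to0$ along a subsequence, for some $\xi\in\fh$.

If $\mu<1$ then $Z=\emptyset$, if $d=3$ then $m=0$, and if $d\ge5$ then $h=(-\Delta+v)\oplus A$.
\end{proposition}

\begin{proof}\mbox{}
\step{Step 1: the set $Z$.} We can assume that $v_n\wra v$. If $\mu<1$, we put $Z:=\emptyset$. Otherwise $d\ge3$ and $p=d/2$. We then assume that $(v_n)_-^{d/2}dx$ converges vaguely to a measure $\nu$, and put $Z:=\{a:\nu(\{a\})\ge S_d^{d/2}\}$. Take $\ell$ points of $Z$, and an open set $O$ containing them with $|O|\le1$. Then
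\begin{equation}\label{count}
\ell S_d^{d/2}\le\liminf_n\int_O(v_n)_-^{d/2}\le\sup_n\|(v_n)_-\|_{\cV}^{d/2},
\end{equation}
so $Z$ is finite.

Let $\eta$ be real and Lipschitz with $|\eta|\le1$. We add \eqref{ims} for $\eta/2$ and for $(1-\eta^2/4)^{1/2}$, and use $\fq_n\ge0$. This gives
\begin{equation}\label{mult}
\fq_n(\eta\phi)\le4\fq_n(\phi)+2\|\nabla\eta\|_{L^\infty}^2\|\phi\|^2.
\end{equation}
For every $\eta\in C_c^\infty(\R^d\setminus Z)$ and large $n$ we have
\begin{equation}\label{away}
\|\eta\phi\|_{H^1}^2\le C_\eta\,\fq_n(\phi).
\end{equation}
This is clear if $\mu<1$. Otherwise each point outside $Z$ has a neighborhood $B$ with $\limsup\|(v_n)_-\|_{L^{d/2}(B)}<S_d$, and \eqref{away} follows from the Sobolev inequality, \eqref{mult} and a partition of unity.

\step{Step 2: the traps.} Consider sequences $\phi_n\in L^2$ defined for infinitely many $n$. We call such a sequence \emph{tame} if for each $\ep>0$ there are $\psi_n$, supported in a fixed ball and with $\fq_n(\psi_n)$ bounded, such that $\limsup\|\phi_n-\psi_n\|\le\ep$. Constant sequences are tame. Tameness is preserved by linear combinations with bounded coefficients, by $o(1)$ changes, and by multiplication with bounded Lipschitz functions. A tame sequence is \emph{trapped at} $a\in Z$ if it tends to $0$ in $L^2$ outside every neighborhood of $a$. By \eqref{away} and Rellich's theorem, a tame sequence which tends weakly to $0$ tends strongly to $0$ outside every neighborhood of $Z$. It is therefore a sum of trapped sequences, up to $o(1)$.

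We claim that the number $m$ of orthonormal sequences trapped at a point $a$ is bounded, independently of the subsequence. Approximate them as above by $\psi_n^1,\dots,\psi_n^m$, with $\ep=1/(8\sqrt m)$. Let $\psi=\sum_\ell z_\ell\psi_n^\ell$ with $|z|=1$. Choose $r\le1$ such that $4\fq_n(\psi)\le r^{-2}$ for all $n$ and $z$. Take a cut-off $\eta$ supported in $B(a,2r)$, equal to $1$ on $B(a,r)$, with $|\nabla\eta|\le2/r$. For large $n$ we have $\|\eta\psi\|\ge1/2$ and $\|\psi\|\le2$, so \eqref{mult} gives $\fq_n(\eta\psi)<133\,r^{-2}\|\eta\psi\|^2$. Thus $-\Delta-u$ has at least $m$ negative eigenvalues, where $u:=(|v_n|+133\,r^{-2})\one_{B(a,2r)}$. The CLR bound \cite[Theorem XIII.12]{RS} gives
\[
m\le C_d\int u^{d/2}\le C_d'\big(1+\sup_n\|v_n\|_{\cV}\big)^{d/2},
\]
which proves the claim.

We pass to a subsequence carrying an orthonormal family $\varphi_n^1,\dots,\varphi_n^m$ of trapped sequences, at points $a_1,\dots,a_m\in Z$, with $m$ maximal among all subsequences. Since $\varphi_n^\ell$ tends weakly to $0$, we have $\langle J_n\xi,J_n\xi'\rangle\to\langle\xi,\xi'\rangle$. Take any trapped sequence and subtract its projection onto the span of the $\varphi_n^\ell$. The remainder is trapped at the same point. It tends to $0$, since otherwise we could normalize it along a subsequence and increase $m$. After subtracting a weak limit, we conclude that \emph{every tame sequence has a subsequence of the form $J_n\xi+o(1)$}. This contains $(ii)$.

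\step{Step 3: the operator.} We can assume that $J_n^*h_n^{-1}J_n$ converges weakly to an operator $R$, with $0\le R\le1$. For $\xi\in\fh$, the sequence $\psi_n:=h_n^{-1}J_n\xi$ is tame. Indeed $\fq_n(\psi_n)$ is bounded, and if $\eta$ is a cut-off equal to $0$ on $B_r$ and to $1$ outside $B_{2r}$, then \eqref{ims} gives
\[
\|\eta\psi_n\|^2\le\fq_n(\eta\psi_n)\le C\|\eta J_n\xi\|+Cr^{-2}.
\]
So every subsequence of $\psi_n$ has a subsequence of the form $J_n\xi'+o(1)$, and necessarily $\xi'=R\xi$. Hence $h_n^{-1}J_n\xi-J_nR\xi\to0$.

If $R\xi=0$, then $h_n^{-1/2}J_n\xi\to0$. In this case $J_n\xi$ is asymptotically orthogonal to all sequences with bounded $\fq_n$, hence to all tame sequences, hence to itself. So $\xi=0$. The operator $h:=R^{-1}\ge1$ is thus self-adjoint, and $(i)$ holds.

\step{Step 4: identification.} Let $\phi\in D(-\Delta+v)$ have compact support in $\R^d\setminus Z$. Put $f:=(-\Delta+v)\phi$ and $\psi_n:=\phi-h_n^{-1}f$. By \eqref{away},
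\[
\fq_n(\psi_n)=\langle\psi_n,(v_n-v)\phi\rangle\le C\fq_n(\psi_n)^{1/2}\|(v_n-v)\phi\|_{H^{-1}}.
\]
Lemma \ref{weak} gives $\psi_n\to0$, that is $R(f\oplus0)=\phi\oplus0$. Smooth cut-offs at infinity converge in the graph norm of $-\Delta+v$, and $h$ is closed, so \eqref{ext} follows.

If $d=3$, tame sequences are relatively compact in $L^2$ by \eqref{coer1} and Rellich's theorem, so $m=0$. If $d\ge5$, the embedding $H^2\subset L^{2d/(d-4)}$ shows that $v$ is infinitesimally $\Delta$-bounded, so $D(-\Delta+v)=H^2$. Moreover $C_c^\infty(\R^d\setminus Z)$ is dense in $H^2$. Hence the identity in \eqref{ext} holds for all $\phi\in H^2$. Then $R$ leaves $L^2\oplus\{0\}$ invariant, and $h=(-\Delta+v)\oplus A$.
\end{proof}

\subsection{The many-body limit}

\begin{proof}[Proof of Theorem \ref{global}]\mbox{}
\step{Step 1: uniform bounds.} A fixed $N$-dimensional subspace of $C_c^\infty$ contains $N-1$ orthonormal functions orthogonal to any given $\phi$. Lemma \ref{basic} $(iii)$ thus gives $\exc{0}(v_n)\le E_1^{(0)}(v_n)+C$. After adding one positive constant to all the $v_n$, we can assume that $h_n:=-\Delta+v_n\ge1$. We still have $\|(v_n)_-\|_{\cV}\le M$.

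Let $H_n^0:=\sum_i(h_n)_i$ and $W[u]:=\sum_{i<j}u(x_i-x_j)$ for even $u$. Let $\|\cdot\|_*$ be the norm of $L^p+L^\infty$, $L^q+L^\infty$ or $L^\infty$ in cases (a), (b) or (c). Then $w$ is a limit of even functions of $C_c(\R^d)$ for this norm, and
\begin{equation}\label{Wbound}
W[|u|]\le C\|u\|_*H_n^0
\end{equation}
uniformly in $n$. This follows from $\mu<1$ in case (a) and from \eqref{coer2} in case (b). It is trivial in case (c).

\step{Step 2: the bubbles.} We apply Lemma \ref{loc} to each $v_n$, for all integers $k\ge0$ and $r\ge1$. The centers of the balls form countably many sequences. After a diagonal extraction, the distance between any two of them either stays bounded or tends to infinity. We pick one sequence $x_n^j$, $j\in I$, in each class. For all $k$ and $r$, there are then a finite set $I_0\subset I$ and $\varrho>0$ such that
\begin{equation}\label{Dn}
\exc{k}(v_n;D_n)\le\exc{k}(v_n)+Cr^{-2},\qquad D_n:=\bigcup_{j\in I_0}B(x_n^j,\varrho).
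\end{equation}
We apply Proposition \ref{one} to each $v_n(\cdot+x_n^j)$ and extract diagonally again. This defines the bubbles. The argument of \eqref{count} applies to points taken in several bubbles, with $O$ a union of translated balls. So $(iii)$ is proved.

\step{Step 3: convergence of the resolvents.} The maps $T_n$ are uniformly bounded on each sector, and $\langle T_n\Phi,T_n\Phi'\rangle\to\langle\Phi,\Phi'\rangle$ on $\fH_0$. We use strong convergence in varying Hilbert spaces, as in \cite{KS}. Let $A_n$ be uniformly bounded, and let $A$ be bounded and preserve the sectors. We write $A_n\leadsto A$ if $A_nT_n\Phi-T_nA\Phi\to0$ for all $\Phi\in\fH_0$. This implies $\|A\|\le\liminf\|A_n\|$. The relation is stable under sums, products, and norm limits which are uniform in $n$. By the Weierstrass theorem, it is stable under continuous functions of self-adjoint operators.

For one particle, Proposition \ref{one} $(i)$ says that $h_n^{-1}\leadsto h^{-1}$, where $h:=\bigoplus_jh^j$. Hence $e^{-h_n}\leadsto e^{-h}$. Taking tensor products, we get $e^{-H_n^0}\leadsto e^{-H_\infty^0}$ with $H^0_\infty:=\sum_ih_i$. Therefore, for every $c\ge0$,
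\[
B_n:=(H_n^0+c)^{-1/2}\leadsto B_\infty:=(H_\infty^0+c)^{-1/2}.
\]
Let $W_\infty[u]$ be the interaction between particles of the same bubble. For even $u\in C_c(\R^d)$ we have $W[u]\leadsto W_\infty[u]$, as one checks on product vectors. Indeed, two particles in different bubbles move apart. For two untrapped particles in the same bubble we use translation invariance. If at least one of them is trapped, we use the uniform continuity of $u$.

It follows that $W_\infty[|u|]\le C\|u\|_*H_\infty^0$ for such $u$. This extends to their limits for $\|\cdot\|_*$, by Fatou's lemma in cases (a) and (b), where there are no traps, and by uniform convergence in case (c). Together with \eqref{Wbound}, this shows that the interaction is infinitesimally form bounded, uniformly in $n\le\infty$. So $H_\infty$ is well defined. The same argument applies to $H_K[h^j]$.

For $c$ large, $B_nW[w]B_n$ and $B_\infty W_\infty[w]B_\infty$ have norm at most $1/2$. Moreover $B_nW[w]B_n\leadsto B_\infty W_\infty[w]B_\infty$, as a uniform limit. We conclude that
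\begin{equation}\label{res}
\cR_n:=(H_N(v_n)+c)^{-1}=B_n(1+B_nW[w]B_n)^{-1}B_n\leadsto\cR_\infty:=(H_\infty+c)^{-1}.
\end{equation}

\step{Step 4: compactness.} Let $\Psi_n$ be normalized states confined to $D_n$, with bounded energy. We claim that $\Psi_n-T_n\Phi\to0$ along a subsequence, for some $\Phi\in\fH_0$.

Let $\chi_n:=\sum_{j\in I_0}\chi(\cdot-x_n^j)$, where $\chi\in C_c^\infty$ equals $1$ on $B_\varrho$. For a finite-dimensional $F\subset\bigoplus_{j\in I_0}\fh^j$, let $\Pi_n^F$ be the orthogonal projection onto $J_nF$. For each $\ep>0$ there is $F$ such that
\[
\limsup_n\|(1-\Pi_n^F)\chi_nh_n^{-1/2}\|\le\ep.
\]
If not, take increasing spaces $F_i$ with dense union. There are $n_i\to\infty$ and unit vectors $f_i$ such that $\chi_{n_i}h_{n_i}^{-1/2}f_i$ is at distance at least $\ep$ from $J_{n_i}F_i$. But by \eqref{mult} and Proposition \ref{one} $(ii)$, a subsequence of these vectors equals $J_{n_i}\xi+o(1)$, and the distance from $\xi$ to $F_i$ tends to $0$. This is a contradiction.

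For large $n$ we have $\Psi_n=\chi_n(x_i)\Psi_n$ for each $i$, so
\[
\big\|\big(1-(\Pi_n^F)^{\otimes N}\big)\Psi_n\big\|^2\le\sum_i\|(1-\Pi_n^F)_i\Psi_n\|^2\le2\ep^2\langle\Psi_n,H_n^0\Psi_n\rangle\le C\ep^2.
\]
Since $\wedge^NF$ is finite-dimensional, along a subsequence there is $\Phi_\ep\in\wedge^NF$ with $\limsup\|\Psi_n-T_n\Phi_\ep\|\le C\ep$. We take $\ep=1/i$ and extract diagonally. The vectors $\Phi_{1/i}$ form a Cauchy sequence, and their limit $\Phi$ proves the claim.

\step{Step 5: energies.} The max-min values of $\cR_n$ and $\cR_\infty$ are $(\exc{k}(v_n)+c)^{-1}$ and $(E_\infty^{(k)}+c)^{-1}$. We use as trial spaces the images by $T_n$ of $(k+1)$-dimensional subspaces of $\fH_0$. By \eqref{res}, this gives $\limsup\exc{k}(v_n)\le E_\infty^{(k)}$.

Conversely, pass to a subsequence on which $\exc{k}(v_n)$ tends to its lower limit $e$. Fix $r$ and let $D_n$ be as in \eqref{Dn}. Step 4, applied to the first $k+1$ eigenstates of the system confined to $D_n$, provides orthonormal vectors $\Phi^0,\dots,\Phi^k\in\fH_0$. For a unit vector $\Psi$ in the span of these eigenstates, the Cauchy-Schwarz inequality gives
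\[
\langle\Psi,\cR_n\Psi\rangle\ge(\cE_{v_n}(\Psi)+c)^{-1}\ge(\exc{k}(v_n)+Cr^{-2}+c)^{-1}.
\]
By \eqref{res}, $\cR_\infty\ge(e+Cr^{-2}+c)^{-1}$ on the span of the $\Phi^\ell$. Thus $E_\infty^{(k)}\le e+Cr^{-2}$ for every $r$, which proves $(i)$.

\step{Step 6: states.} Assume that $e:=E_\infty^{(k)}$ lies below the essential spectrum of $H_\infty$. The space $\mathcal K:=\Ker(H_\infty-e)$ is finite-dimensional and $H_\infty$ preserves the sectors, so $\mathcal K\subset\fH_0$. Some level $E_\infty^{(\ell)}$ exceeds $e$, hence $v_n\in\spf{k}$ for large $n$ by $(i)$. Again by $(i)$, for small $\delta$ and large $n$, the spectral projection $P_n$ of $H_N(v_n)$ on $(e-\delta,e+\delta)$ has rank $\dim\mathcal K$, and its range contains $\Psi_n$.

For $\Phi\in\mathcal K$, \eqref{res} gives $(\cR_n-(e+c)^{-1})T_n\Phi\to0$, so $(1-P_n)T_n\Phi\to0$. Hence $P_nT_n$ is asymptotically isometric on $\mathcal K$, and maps it onto the range of $P_n$. Up to a subsequence, $\Psi_n-T_n\Phi\to0$ in $L^2$ for a normalized $\Phi\in\mathcal K$.

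In case (a), $\cE_{v_n}(T_n\Phi)\to\langle\Phi,H_\infty\Phi\rangle$ for every $\Phi\in\fH_0$ with components in $H^1$. This is clear for components in $C_c^\infty$, and follows in general by density and Lemma \ref{basic} $(i)$. For our $\Phi$ we get
\[
\cE_{v_n}(\Psi_n-T_n\Phi)=\exc{k}(v_n)\big(1-2\re\langle\Psi_n,T_n\Phi\rangle\big)+\cE_{v_n}(T_n\Phi)\to0,
\]
and \eqref{coercive} gives the convergence in $H^1$.

In case (b), \eqref{coer1} shows that $\Psi_n$ is bounded in $H^s$ for every $s<1/2$. The components of $\Phi$ are weak limits of translates of $\Psi_n$, so $T_n\Phi$ is bounded in these spaces too. We conclude by interpolation with $L^2$.
\end{proof}

\appendix
\section{Form bounds}

We gather standard facts. First, if $\eta$ is real, symmetric, bounded and Lipschitz, then expanding the gradient gives the IMS identity
\begin{equation}\label{ims}
\cE_v(\eta\Psi)=\re\langle\eta^2\Psi,H_N(v)\Psi\rangle+\int|\nabla\eta|^2|\Psi|^2,
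\end{equation}
where the bracket is the duality between $H^1_0$ and $H^{-1}$.

\begin{lemma}\label{basic}
Let $p$ be as in \eqref{expo} and let $\cB\subset\cV$ be bounded.

$(i)$ We have $\|v\|_{H_0^1\to H^{-1}}\le C\|v\|_{\cV}$, and each $v\in\cV$ is a limit of bounded functions for the first norm. The same holds for $v(x_i)$ and $w(x_i-x_j)$ on $\Omega^N$. In particular they are infinitesimally form bounded.

$(ii)$ We have $\mu(\cB)=0$ if $p>d/2$, and \eqref{mubound} holds if $p=d/2$. If $\mu(\cB)<1$, there are $c,\delta>0$ such that
\begin{equation}\label{coercive}
\cE_v(\Psi)+c\|\Psi\|^2\ge\delta\|\Psi\|_{H^1}^2\qquad\text{for all }v\in\cB.
\end{equation}

$(iii)$ Let $f_1,\dots,f_{N-1}$ be orthonormal in a fixed finite-dimensional subspace of $C_c^\infty(\Omega)$, and let $\phi\in H_0^1$ be orthogonal to them. The Slater determinant $\Xi:=\phi\wedge f_1\wedge\dots\wedge f_{N-1}$ has norm $\|\phi\|$ and satisfies, uniformly in $v\in\cB$,
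\[
\big|\cE_v(\Xi)-\langle\phi,(-\Delta+v)\phi\rangle\big|\le C\|\phi\|^2.
\]
\end{lemma}

\begin{proof}
$(i)$ We use $\int|v||\phi|^2\le\|v\|_{\cV}(\|\phi\|_{L^{2p'}}^2+\|\phi\|^2)$ and the Sobolev inequality, in one variable at a time. The approximation is by truncation, or by mollification for a measure in dimension one.

$(ii)$ If $p>d/2$, the Gagliardo-Nirenberg inequality gives $\|\phi\|_{L^{2p'}}^2\le\ep\|\nabla\phi\|^2+C_\ep\|\phi\|^2$. If $p=d/2$, take a smooth periodic partition $\sum_i\chi_i^2=1$, with supports in balls of radius $r$. If $\|v_-\|_{L^{d/2}}\le aS_d$ on each of these balls, then
\[
\int v_-|\phi|^2\le a\sum_i\|\nabla(\chi_i\phi)\|^2\le a\|\nabla\phi\|^2+aC_r\|\phi\|^2.
\]
Inequality \eqref{coercive} follows from the definition of $\mu$ and from $(i)$ for $w$.

$(iii)$ The one-body energy of $\Xi$ is $\langle\phi,(-\Delta+v)\phi\rangle+\|\phi\|^2\sum_i\langle f_i,(-\Delta+v)f_i\rangle$. Each exchange term is bounded by the corresponding direct term for $|w|$. Each direct term involves some $f_i$, and $|w|*|f_i|^2$ is bounded.
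\end{proof}

\section{Optimality of the assumptions}\label{examples}

$\bullet$ \textit{The Sobolev threshold.} Let $d\ge3$, $0\in\Omega$, $\langle x\rangle_n:=(|x|^2+n^{-2})^{1/2}$, and
\[
u_n:=-d(d-2)n^{-2}\langle x\rangle_n^{-4},\qquad g_n:=\langle x\rangle_n^{2-d}.
\]
The functions $g_n$ are the Sobolev optimizers \cite{Talenti}. Thus $(-\Delta+u_n)g_n=0$, $\|u_n\|_{L^{d/2}(\R^d)}=S_d$ and $-\Delta+u_n\ge0$. For $t>0$ and $v\in\cV$, the sequence $v+tu_n$ converges tightly to $v$ and has $\mu=t$. The upper bound on $\mu$ is \eqref{mubound}, and the lower bound follows by rescaling compactly supported approximations of $g_1$. So equality cannot be allowed in \eqref{sob}, and the ball of radius $M$ of $L^{d/2}$ has $\mu=M/S_d$.

\smallskip
$\bullet$ \textit{Traps for $d\ge4$.} Let $\chi\in C_c^\infty(\R^d)$ be equal to $1$ near $0$. The energy of $\chi g_n$ for $-\Delta+u_n$ is $\int g_n^2|\nabla\chi|^2=O(1)$, while $\|\chi g_n\|\to\infty$. The normalized functions have bounded energy and concentrate at $0$. Hence traps do occur, and \eqref{coer1} fails for every $s>0$.

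\smallskip
$\bullet$ \textit{A point interaction for $d=3$.} Let
\[
v_n:=-n^{-2}\big(\langle x\rangle_n^{-2}+3\langle x\rangle_n^{-3}+3\langle x\rangle_n^{-4}\big),\qquad\phi_n:=\frac{e^{-\langle x\rangle_n}}{\langle x\rangle_n}.
\]
A direct computation gives $(-\Delta+v_n)\phi_n=-\phi_n$. Since $\phi_n>0$, we have $E_1^{(0)}(v_n)=-1$. The potential $v_n\one_{B_1}$ differs from $v_n$ by $O(n^{-2})$ in $L^\infty$, is bounded in $L^{3/2}$, and tends to $0$ in $L^1$. All its translates thus converge weakly to $0$, although its ground energy tends to $-1$.

Finally, $\phi_n\to\phi:=e^{-|x|}/|x|$ in $L^2$. This function is not in $L^3$, hence not in $H^{1/2}$, so \eqref{coer1} fails at $s=1/2$. Moreover $\phi^2*\phi^2\ge c/|x|$ near the origin, so $\phi^2*\phi^2\notin L^3$. Testing on $\phi_n\otimes\phi_n$ shows that \eqref{coer2} fails at $q=3/2$.

\end{document}
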